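# Hyperbolic 3-manifold groups have irreducible generating tuples of every large size

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2005 Weidmann asked for 3-manifold groups with only finitely many irreducible Nielsen classes of generating tuples, and suggested the groups of closed non-Haken manifolds as candidates. We settle the question for orientable hyperbolic 3-manifolds of finite volume: none of their groups has this property. In fact, for each such group the number of irreducible Nielsen classes of generating $n$-tuples tends to infinity with $n$. The proof carries out a twisting construction of Minsky and Moriah on the sphere at infinity, so that the manifold does not change.

## 1. Introduction

A generating $n$-tuple of a group $\Gamma$ is an epimorphism $\rho:F_n\to\Gamma$. Two tuples are *Nielsen equivalent* if they differ by an automorphism of $F_n$. A tuple is *reducible* if it is Nielsen equivalent to a tuple containing the identity. Equivalently, $\ker\rho$ contains a *primitive* element, that is, a member of a basis of $F_n$.

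Each side of a Heegaard splitting gives a generating tuple, and stabilized splittings give reducible tuples. Li [Li] proved that a closed non-Haken 3-manifold has only finitely many irreducible Heegaard splittings. In the Haifa problem list, Weidmann asked for the algebraic counterpart, and named non-Haken manifolds as potential examples.

> **Question** (Weidmann [Go, Question 7.2]). Find (3-manifold) groups that have only finitely many irreducible Nielsen equivalence classes of generating tuples.

### Previous results

- Free groups (Nielsen) and closed surface groups (Louder [Lo]) have this finiteness property.
- A closed hyperbolic 3-manifold group has finitely many Nielsen classes of each fixed size (Kapovich–Weidmann [KW]). For these groups the question is therefore whether irreducible tuples have bounded size.
- Hyperbolic 2-bridge knot groups have infinitely many classes of generating pairs. Among closed hyperbolic manifolds, the number of such classes is unbounded as the manifold varies (Heusener–Weidmann [HW]).
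- Minsky and Moriah [MM] constructed primitive stable, hence irreducible, tuples of unbounded size in closed hyperbolic 3-manifold groups of bounded rank. Their manifold changes with the size of the tuple.
- Dutra [Du] and Dutra–Weidmann [DW] described the non-standard irreducible tuples of sufficiently large Fuchsian groups, with applications to Haken Seifert manifolds. These tuples depend on cone points.

To our knowledge, the question had not been decided for any closed hyperbolic 3-manifold.

### New results

Throughout, $\Gamma<PSL_2(\mathbb C)$ is a torsion-free lattice. Fix $o\in\mathbb H^3$. For $g\in\Gamma$, put $\|g\|=d(o,go)$ and let $\ell(g)$ be the translation length. Word length in $F_n$ is written $|w|$.

**Theorem 1.** *For every $L>0$ there are $c\in\Gamma$ and $n_0$ such that, for every $n\ge n_0$, there is an epimorphism $\rho:F_n\to\Gamma$ with the following properties.*

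1. *$\ell(\rho(w))>L$ for every nontrivial $w$ lying in a proper free factor of $F_n$. In particular, $\rho$ is irreducible.*
2. *Some primitive element is mapped to $c$.*
3. *There is $\varepsilon>0$ such that $\|\rho(w)\|\ge\varepsilon|w|-1/\varepsilon$ for every subword $w$ of every cyclically reduced word lying in a proper free factor. In particular, $\rho$ is primitive stable in the sense of Minsky [Mi].*

**Corollary 2.** *The number of irreducible Nielsen classes of generating $n$-tuples of $\Gamma$ tends to infinity with $n$. In particular, the product replacement graph of $\Gamma$ is disconnected for all large $n$.*

*Proof.* The infimum of $\ell(\rho(w))$ over primitive $w$ is a Nielsen invariant. For the tuples in Theorem 1 it lies in $[L,\ell(c)]$, and $c$ does not depend on $n$. Choose successively $L_1<\ell(c_1)<L_2<\ell(c_2)<\dots<L_k$. This gives $k$ distinct irreducible classes for all large $n$. ∎

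The theorem also bears on the three questions asked in [MM], which concern primitive stability. A single lattice can have primitive stable presentations of arbitrarily high rank, and every torsion-free lattice has them. They need not come from Heegaard splittings: if $\mathbb H^3/\Gamma$ is closed and non-Haken, all its splittings of large genus are stabilized [Li].

We do not treat non-hyperbolic manifolds or lattices with torsion, and we give no bound on $n_0$.

### The idea

The mechanism is that of Minsky and Moriah [MM], which builds on [Mi]. They take a curve on a handlebody whose Whitehead graph has no cut vertex, so that primitive elements cannot follow it for long. They then make the handlebody group surject by twisting many times along this curve. Primitive elements do not see the new relations. Their twisting is a Dehn surgery, which is why their manifold changes.

We apply the high Dehn twist to an arc in the conformal boundary of a Schottky subgroup of $\Gamma$ instead. The arc guides two long fingers on the sphere at infinity, which overlap only at their tips. We find a quasi-Fuchsian surface subgroup of $\Gamma$ whose limit circle runs along the fingers, and we hide generators of $\Gamma$ in the overlap. Cutting the surface and inserting a pair of pants gives a free group that surjects onto $\Gamma$. A word can detect the overlap only by winding repeatedly around the free boundary of the pants, which Whitehead's lemma forbids for primitive words.

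## 2. Tools

We write $\Lambda(H)$ and $\Omega(H)$ for the limit set and the domain of discontinuity of $H\le\Gamma$, and $\operatorname{sys}(H)=\inf_{1\ne x\in H}\ell(x)$. The subgroup $H$ is *convex cocompact* if $Ho$ is quasiconvex. Then $H$ is finitely generated, its orbit map is a quasi-isometric embedding, and $\Omega(H)/H$ is compact. A *QF group* is a quasi-Fuchsian group isomorphic to the fundamental group of a closed orientable surface.

We use the following known results.

**(T1)** Any two disjoint closed round discs in $S^2$ are separated by the limit circle of a QF subgroup of $\Gamma$. This is due to Kahn–Marković [KM] in the closed case, and to Cooper–Futer [CF, Theorem 1.1] and Kahn–Wright [KaW] in general.

**(T2)** A product of finitely many finitely generated subgroups of $\Gamma$ is closed in the profinite topology. This is due to Minasyan–Mineh [MiM], and rests on the work of Agol [Ag] and Wise.

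**(T3)** Let $H$ be a finitely generated non-elementary Kleinian group and $\Delta$ a component of $\Omega(H)$. The stabilizer of $\Delta$ is finitely generated and has limit set $\partial\Delta$ (Ahlfors [Ah]). If $H$ has two invariant components, it is quasi-Fuchsian (Maskit [Ma1]).

**(T4)** A finitely generated subgroup of a closed surface group is separable, and is a retract of a finite-index subgroup (Scott [Sc]; see also [Wi]). Closed surface groups are conjugacy separable (Stebe [Ste]).

**(T5)** The *Whitehead graph* of a cyclically reduced word has the letters and their inverses as vertices. It has an edge from $x$ to $y^{-1}$ for each cyclic subword $xy$ of length two. If the word lies in a proper free factor, this graph is disconnected or has a cut vertex (Whitehead; see [Sta]).

We also use the Klein–Maskit combination theorems [Ma2, Chapter VII], and the density in $S^2\times S^2$ of the fixed-point pairs of loxodromic elements of $\Gamma$.

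### Broken geodesics

Let $(x|y)_p$ be the Gromov product, and $\delta$ a hyperbolicity constant for $\mathbb H^3$. For $X\subset\mathbb H^3$, let $\partial X\subset S^2$ be its set of accumulation points at infinity. A path is *$C$-taut* if its length exceeds the distance between its endpoints by at most $C$. Subpaths of a $C$-taut path are $C$-taut.

**(H1)** If $\partial X\cap\partial X'=\emptyset$, then $(x|x')_p$ is bounded for $x\in X$, $x'\in X'$ and $p$ in a compact set.

**(H2)** If $(x|x')_p\le C$ and $(p|x')_{p'}\le C$, then the broken geodesic through $x,p,p',x'$ is $4C$-taut.

**(H3)** For each $C$ there are $R_0(C)$ and $\lambda=\lambda(C)\ge1$ with the following property. Let $\tau_0\sigma_1\tau_1\cdots\sigma_r\tau_r$ be a concatenation of geodesic segments, with each $\sigma_i$ longer than $R_0(C)$. Suppose that $\tau_0\sigma_1$, $\sigma_r\tau_r$ and all $\sigma_i\tau_i\sigma_{i+1}$ are $C$-taut. Then the endpoints of any subpath of length $s$ are at distance at least $s/\lambda-\lambda$.

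Here (H1) follows from compactness, and (H2) from the definitions. In (H3), every subpath of length at most $R_0(C)$ is $C$-taut, so this is the local-to-global theorem for quasigeodesics [CDP, Chapter 3].

**Lemma 2.1.** *Let $c\in\Gamma$ be loxodromic with axis $A$ and $\ell(c)>L$, and let $T=\Omega(\langle c\rangle)/\langle c\rangle$. Let $\xi_1^\pm,\dots,\xi_r^\pm\in\Omega(\langle c\rangle)$ have distinct images in $T$. Let $g_i=g_i(m)\in\Gamma$ satisfy $g_i^{\pm1}o\to\xi_i^\pm$ as $m\to\infty$. Given $R$, the following hold for large $m$.*

*(a) The group $G=\langle c,g_1,\dots,g_r\rangle$ is a Schottky group with this basis. There are closed round discs $D_i^\pm$, in prescribed neighbourhoods of the $\xi_i^\pm$, that embed disjointly in $T$ and satisfy $g_i(S^2\setminus\operatorname{int}D_i^-)=D_i^+$. The surface $\Omega(G)/G$ is obtained from $T$ by removing the open discs and gluing their boundaries by the $g_i$. If the reduced word for $g\in G$ begins with $c^jg_i^{\pm1}$, then $g\,\partial A\subset c^jD_i^\pm$.*

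*(b) We have $\operatorname{sys}(G)>L$, and $d(A,gA)>R$ for all $g\in G\setminus\langle c\rangle$.*

*Proof.* Fix small discs $D_i^-$ about $\xi_i^-$. The discs $D_i^+$ then shrink to $\xi_i^+$, and (a) is Klein–Maskit combination.

For (b), write $g\in G\setminus\langle c\rangle$ as a reduced word $c^{j_0}y_1c^{j_1}\cdots y_sc^{j_s}$, where each $y_a$ is one of the $g_i^{\pm1}$. Join the images of $o$ under the partial products by geodesics. Up to translation, a triple as in (H3) has vertices
$$y^{-1}o,\quad o,\quad c^jo,\quad c^jy'o,\qquad (j,y')\ne(0,y^{-1}).$$
Fix the letter $y$ and let $m,j,y'$ vary. The points $y^{-1}o$ accumulate at a single $\xi_i^\pm$, and the points $c^jo$ and $c^jy'o$ do not accumulate there. By (H1) and (H2), the tautness hypotheses of (H3) hold with $C$ independent of $m$. So for large $m$,
$$\|g\|\ge \frac{s}{\lambda}\min_i\|g_i\|-\lambda .$$
Since $\min_i\|g_i\|\to\infty$, we obtain (b) by applying this to powers of cyclically reduced words and to all elements of $\langle c\rangle g\langle c\rangle$. ∎

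## 3. Quasi-Fuchsian subgroups with prescribed limit sets

This section shows that a convex cocompact subgroup can be enlarged to a QF group whose limit circle follows a prescribed route.

The first lemma is a virtual combination theorem in the style of [Gi], [BC] and [MiM], and uses their method of broken geodesics and separability. We need a version that retains all of a given subgroup $G$ and controls the limit set.

**Lemma 3.1.** *Let $G\le H$ and $K$ be convex cocompact subgroups of $\Gamma$. Suppose that $\Lambda(K)$ lies in $\Omega(G)$ and is disjoint from its translates by nontrivial elements of $G$. Let $Y$ be a closed $G$-invariant subset of $\Omega(G)$ disjoint from $\Lambda(H)\cup\Lambda(K)$. Then there is a convex cocompact group $H^*$, with $G\le H^*\le\Gamma$, whose limit set contains $\Lambda(H)\cup\Lambda(K)$ and misses $Y$.*

*Proof.* Put $I=H\cap K$. By discreteness, a point within bounded distance of both $Ho$ and $Ko$ is within bounded distance of $Io$. In particular $I$ is convex cocompact.

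Let $R$ be large. By (T2), there is a finite-index normal subgroup $N\lhd\Gamma$ such that, for all $x\in\Gamma$ with $\|x\|\le R$,
$$x\in IGIN\ \Rightarrow\ x\in IGI,\qquad\qquad x\in GIN\ \Rightarrow\ x\in GI. \tag{3.1}$$
Set $H^*=\langle H\cap GN,\ K\cap GN\rangle$. It contains $G$, and its limit set contains $\Lambda(H)\cup\Lambda(K)$.

*Normal forms.* Write $x\in H^*\setminus H$ as $h_0k_1h_1\cdots k_rh_r$, with $h_i\in H\cap GN$, $k_i\in K\cap GN$ and $r\ge1$ minimal. Then $k_i\notin H$ for all $i$, and $h_i\notin K$ for $0<i<r$.

Now allow consecutive factors $a,b$ to be replaced by $a\iota,\iota^{-1}b$ with $\iota\in I$, and minimize the sum of the norms of the factors. The new factors still lie alternately in $H$ and $K$, and satisfy the same non-membership conditions. They all lie in $IGIN$, and $h_0\in GIN$. Since $IGI\subset H$, (3.1) gives $\|k_i\|>R$.

*Tautness.* Let $a,b$ be consecutive factors and put $\theta=(a^{-1}o|bo)_o$. The point of $[o,a^{-1}o]$ at distance $\theta$ from $o$ is within $\delta$ of $[o,bo]$. It is therefore within bounded distance of both $Ho$ and $Ko$, and so within a constant $\kappa$ of some $\iota o$ with $\iota\in I$. Then
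$$\|a\iota\|+\|\iota^{-1}b\|\le\|a\|+\|b\|-2\theta+2\kappa+\delta .$$
Minimality gives $\theta\le C_1:=\kappa+\delta$. This constant does not depend on $R$, and we assume $R>2C_1+\delta$.

Next we bound $\theta_i=(k_i^{-1}o\,|\,h_ik_{i+1}o)_o$ for $0<i<r$.

- Suppose $\|h_i\|>2C_1+\delta$. Then $(h_io\,|\,h_ik_{i+1}o)_o>C_1+\delta$, while $(k_i^{-1}o\,|\,h_io)_o\le C_1$. Hyperbolicity gives $\theta_i\le C_1+\delta$.
- Otherwise $h_i$ belongs to a finite set independent of $R$. By (3.1), $h_i\in IgI$ for some $g\in G$, and $g\ne1$ because $h_i\notin K$. Thus $\Lambda(K)\cap h_i\Lambda(K)=\emptyset$, and (H1) applied to $Ko$ and $h_iKo$ bounds $\theta_i$.

By (H2) and (H3), for large $R$ the broken geodesic from $o$ to $xo$ given by the factorization is a quasigeodesic, with constant $\lambda$ independent of $R$.

*Convex cocompactness.* Each segment of this path joins two points of $yHo$, or two points of $yKo$, for some $y\in H^*$. These sets lie within bounded distance of $H^*o$, because $GN$ has finite index. By the Morse lemma, $[o,xo]$ lies within bounded distance of $H^*o$. The same holds for $x\in H^*\cap H$. So $H^*$ is convex cocompact.

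*The limit set.* Write $Y=GY_0$ with $Y_0$ compact, and put $Z=Ho\cup GKo$. The closure of $Ko$ is a compact subset of $\mathbb H^3\cup\Omega(G)$, on which $G$ acts properly. Hence $\partial Z=\Lambda(H)\cup G\Lambda(K)$, which misses $Y_0$. By (H1), there are a neighbourhood $\mathcal U$ of $Y_0$ in the closed ball and a constant $C_2$ such that $(z|y)_o\le C_2$ for all $z\in Z$ and $y\in\mathcal U\cap\mathbb H^3$.

For $x$ as above, put $z=h_0o$ if $\|h_0\|>R$, and $z=h_0k_1o$ otherwise. In the second case $h_0\in GI$ by (3.1). In both cases $z\in Z$, and the path reaches $z$ after length more than $R$. By the Morse lemma, $(z|xo)_o\ge R/\lambda-C_3$ with $C_3$ independent of $R$. So for large $R$ we have $xo\notin\mathcal U$ for all $x\in H^*\setminus H$. Therefore $\Lambda(H^*)$ misses $Y_0$, and hence $Y$. ∎

**Proposition 3.2.** *Let $G\le\Gamma$ be convex cocompact. Let $Y_1,Y_2$ be disjoint, nonempty, connected, closed, $G$-invariant subsets of $\Omega(G)$. Then there is a QF group $K$, with $G\le K\le\Gamma$, such that $Y_1$ and $Y_2$ lie in different components of $\Omega(K)$.*

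*Proof.* Put $Y=Y_1\cup Y_2$. Choose a closed neighbourhood of $Y_1/G$ in $\Omega(G)/G$ that misses $Y_2/G$, and let $X\subset\Omega(G)$ be the preimage of its frontier.

By (T1), each point of $X$ lies in an arbitrarily small open Jordan disc bounded by the limit circle of a QF subgroup. Choose finitely many such discs $O_i$ whose $G$-translates cover $X$. We take them so small that each $\overline{O_i}$ lies in $\Omega(G)\setminus Y$ and is disjoint from its nontrivial $G$-translates.

Start with $H=G$ and apply Lemma 3.1 once for each disc. We obtain a convex cocompact group $H\ge G$ whose limit set misses $Y$ and contains every circle $g\,\partial O_i$ with $g\in G$. A path in $\Omega(G)$ from $Y_1$ to $Y_2$ meets $X$, so it enters some $gO_i$ and crosses its boundary. Hence $Y_1$ and $Y_2$ lie in different components $\Delta_1,\Delta_2$ of $\Omega(H)$.

As in [MZ] and [CF], we now extract a surface from the combined group. Let $H_1$ be the stabilizer of $\Delta_1$ in $H$. By (T3), $\Delta_1$ is a component of $\Omega(H_1)$. Let $\Delta_2'\ne\Delta_1$ be the component of $\Omega(H_1)$ containing $\Delta_2$, and let $K$ be its stabilizer in $H_1$. Then $G\le K$, because $G$ preserves each $Y_i$.

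By (T3), $K$ is finitely generated and $\Delta_2'$ is a component of $\Omega(K)$. The component containing $\Delta_1$ is a second invariant component, so $K$ is quasi-Fuchsian. It has no torsion and no parabolics, so it is a QF group. ∎

## 4. The twisted configuration

Fix $L>0$. Nothing constructed in this section depends on $n$.

### Step 1. The element $c$

By Lemma 2.1, $\Gamma$ contains a rank-two Schottky group $E=\langle s,s'\rangle$ with $\operatorname{sys}(E)>L$. Put $c=[s,s']$. Let $A$ be its axis, and let $T$ be the torus $\Omega(\langle c\rangle)/\langle c\rangle$. A *strip* is a connected subset of $\Omega(\langle c\rangle)$ that is the full preimage of a compact annulus embedded in $T$.

The quotient handlebody of $E$ is the product of a one-holed torus with an interval, and $c$ is represented by a simple closed curve on its boundary $\Omega(E)/E$. Two disjoint annuli parallel to this curve lift to strips $V^+,V^-$ such that
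$$\text{the sets } xV^+,\ xV^-\ \ (x\in E/\langle c\rangle)\ \text{ are pairwise disjoint subsets of }\Omega(E). \tag{4.1}$$

### Step 2. The Dehn twist

Let $h\in\Gamma$ be a high power of a loxodromic element with attracting point in $\operatorname{int}V^+$ and repelling point in $\operatorname{int}V^-$. Lemma 2.1 applies to $\langle c,h\rangle$ and gives discs $D^\pm\subset\operatorname{int}V^\pm$. Put
$$c'=hch^{-1},\qquad Q=\langle c\rangle*\langle c'\rangle,\qquad u=c\,c'^{-1}.$$
Then $Q$ is a Schottky group with $\operatorname{sys}(Q)>L$.

The two sides of the circle $\mu=\partial D^+$ are $D^+$ and $hD^-$. Let $T'=\Omega(\langle c'\rangle)/\langle c'\rangle$. By Klein–Maskit combination,
$$\Omega(Q)/Q=(T\setminus\operatorname{int}D^+)\cup_\mu(T'\setminus\operatorname{int}hD^-).$$
The annuli $V^+/\langle c\rangle$ and $hV^-/\langle c'\rangle$, each with its disc removed, are pairs of pants. Their union is a four-holed sphere $\Phi\subset\Omega(Q)/Q$.

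Choose distinct points $p,p'\in\mu$. In the first pair of pants, take an embedded arc going once around the annulus, whose lift runs from $p$ to $cp'$. In the second, take such an arc whose lift runs from $p'$ to $c'^{-1}p$. Their union is a simple closed curve $\omega\subset\Phi$ representing $u$. It separates $\Phi$, and it separates the two boundary circles of each annulus from one another.

Choose a boundary circle $\beta^+$ of the first annulus and a boundary circle $\beta^-$ of the second, on opposite sides of $\omega$. Let $\tilde\beta^+$ and $\tilde\beta^-$ be their lifts invariant under $c$ and $c'$ respectively. Join $\beta^+$ to $\beta^-$ by a properly embedded arc in $\Phi$ crossing $\omega$ once. Let $\alpha$ be the image of this arc under the $\nu$-th power of the Dehn twist about $\omega$.

A lift of $\alpha$ joins $\tilde\beta^+$ to $q\tilde\beta^-$, where $q=q_1u^{\pm\nu}q_2$ and $q_1,q_2\in Q$ do not depend on $\nu$. Let $\mathcal S_Q$ be the Bass–Serre tree of $Q=\langle c\rangle*\langle c'\rangle$, on which $u$ has translation length $2$. Fix $\nu$ so large that
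$$[\langle c\rangle,\,q\langle c'\rangle]\subset\mathcal S_Q\ \text{ contains five consecutive edges of the axis of } q_1uq_1^{-1}. \tag{4.2}$$

Let $U^+\subset\Phi$ be a closed regular neighbourhood of $\beta^+$ together with the first two thirds of $\alpha$. Let $U^-\subset\Phi$ be one of $\beta^-$ together with the last two thirds. These are annuli, and we choose them to meet in a single closed disc. Define $W^+$ and $hW^-$ to be the lifts of $U^+$ and $U^-$ containing $\tilde\beta^+$ and $\tilde\beta^-$. Then $W^+$ and $W^-$ are strips.

The sets $xW^+$, for $x\in Q/\langle c\rangle$, are pairwise disjoint subsets of $\Omega(Q)$. So are the sets $yhW^-$, for $y\in Q/\langle c'\rangle$. Moreover,
$$xW^+\cap yhW^-\ne\emptyset\iff x^{-1}y\in\langle c\rangle\, q\,\langle c'\rangle . \tag{4.3}$$
Put $f=qh$. Then $W^+\cap fW^-$ contains a closed disc $O$ that is disjoint from its nontrivial $Q$-translates.

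Finally,
$$W^+\subset V^+,\qquad W^-\subset V^-. \tag{4.4}$$
Indeed, a point of $W^+$ either lies in $\langle c\rangle D^+\subset V^+$, or lies in the $c$-invariant lift of $T\setminus\operatorname{int}D^+$. In the second case it projects into $\Phi$, so it again lies in $V^+$. The argument for $hW^-$ is the same. In particular, $W^+\cap W^-=\emptyset$.

### Step 3. The constant $R$

A *side* is a pair $e=(A_e,W_e)$ of the form $g(A,W^\pm)$ with $g\in\Gamma$. Let $Z_e\subset\mathbb H^3$ be the union of the geodesics with both endpoints in $W_e$. Consider the two families of sides
$$\mathcal E=E\,(A,W^+)\cup E\,(A,W^-),\qquad \mathcal Q=Q\,(A,W^+)\cup Q\,h(A,W^-).$$
Two sides in the same family form a *legal pair* if $W_e\cap W_{e'}=\emptyset$. By (4.1) and (4.4), any two distinct sides in $\mathcal E$ form a legal pair. In $\mathcal Q$, the only exceptions are those in (4.3).

**Lemma 4.1.** *There is $C$ with the following property. Let $(e,e')$ be a legal pair, $x\in Z_e$ and $x'\in Z_{e'}$. Let $p\in A_e$ and $p'\in A_{e'}$ be the points nearest to $x$ and $x'$ respectively. Then the broken geodesic through $x,p,p',x'$ is $C$-taut.*

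*Proof.* Let $J$ be $E$ or $Q$, according to the family. There are two $J$-orbits of sides. For a representative $e$ of each orbit, choose a compact fundamental segment in $A_e$ for the stabilizer of $e$ in $J$. Let $Z_e^0$ be the set of points of $Z_e\cup A_e$ whose nearest point on $A_e$ lies in this segment. Then $\partial Z_e^0$ is a compact subset of $W_e\subset\Omega(J)$.

We may assume that $e$ is one of the two representatives and that $x\in Z_e^0$. Let $X'$ be the union of the sets $Z_{e'}\cup A_{e'}$ over all $e'$ forming a legal pair with $e$. It is a union of $J$-translates of the two sets just defined. Since $J$ acts properly on $\mathbb H^3\cup\Omega(J)$, we have $\partial X'\subset\Lambda(J)\cup\bigcup_{e'}W_{e'}$. This set misses $W_e$.

By (H1), $(x|x')_p$ and $(x|p')_p$ are bounded. By symmetry, so is $(x'|p)_{p'}$. Now apply (H2). ∎

Enlarge $C$ so that any two segments meeting at a right angle form a $C$-taut path. From now on $\lambda=\lambda(C)$. Fix $R>\max\{R_0(C),\lambda L\}$ so large that
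$$\text{every geodesic from } W^+\text{ to }W^-\text{ passes within distance } R\text{ of }A. \tag{4.5}$$
This is possible because a power of $c$ moves the first endpoint into a fixed compact subset of $W^+$, which misses the closure of $W^-$.

### Step 4. Hiding the generators in a surface

Let $\gamma_1,\dots,\gamma_d$ generate $\Gamma$. Choose loxodromic elements $z_i\in\Gamma$ whose attracting and repelling points $\zeta_i^\pm$ are $2d$ distinct points of $\operatorname{int}O$, with $\gamma_i\zeta_i^+\ne\zeta_i^-$. Put
$$a_i=z_i^m,\qquad b_i=f^{-1}z_i^m\gamma_iz_i^mf .$$
Then
$$\gamma_i=a_i^{-1}\,(fb_if^{-1})\,a_i^{-1}. \tag{4.6}$$

As $m\to\infty$, we have $a_i^{\pm1}o\to\zeta_i^\pm\in\operatorname{int}W^+$ and $b_i^{\pm1}o\to f^{-1}\zeta_i^\pm\in\operatorname{int}W^-$. These $4d$ points have distinct images in $T$, because $W^+\cap W^-=\emptyset$ and both $c$ and $fcf^{-1}$ lie in $Q$. Fix $m$ so large that Lemma 2.1 applies, with our $L$ and $R$, to
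$$G=\langle c,a_1,\dots,a_d,b_1,\dots,b_d\rangle .$$
We take the discs of the $a_i$ inside $\operatorname{int}W^+$, and those of the $b_i$ inside $\operatorname{int}W^-$.

Given a QF group $K\ge G$, we also let $K$ act on $\mathbb H^2$ as a cocompact Fuchsian group, and identify $\partial\mathbb H^2$ equivariantly with $\Lambda(K)$. Write $l\subset\mathbb H^2$ for the axis of $c$.

**Proposition 4.2.** *There is a QF group $K$, with $G\le K\le\Gamma$, such that:*

*(a) One arc of $\Lambda(K)\setminus\partial A$ lies in $W^+$, and the other lies in $W^-$. We call the corresponding half-planes bounded by $l$ positive and negative.*

*(b) We have $\operatorname{sys}(K)>L$, and $d(A,kA)>R$ for all $k\in K\setminus\langle c\rangle$.*

*(c) The surface $S=\mathbb H^2/K$ has genus $\mathfrak g\ge d+2$, and $c$ represents a simple nonseparating curve on it.*

*(d) Let $\Pi^\pm$ be the component of $\mathbb H^2\setminus Kl$ adjacent to $l$ in the positive, respectively negative, half-plane. Each $a_i$ preserves $\Pi^+$, and each $b_i$ preserves $\Pi^-$.*

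*Proof.* (a) Removing the interiors of $W^+/\langle c\rangle$ and $W^-/\langle c\rangle$ from $T$ leaves two closed annuli $T_1,T_2$. From each of the $4d$ discs, draw one arc to $T_1$ and one arc to $T_2$, inside the annulus $W^\pm/\langle c\rangle$ containing that disc. We can make all these arcs disjoint. By adjusting them near the discs, we can also make the gluing maps match the endpoints of the arcs to $T_1$, and likewise for $T_2$.

Each of $T_1,T_2$, together with its arcs, gives a compact connected subset of $\Omega(G)/G$. The two subsets are disjoint. The loops in either one represent $c$ and, for each other basis element $y$ of $G$, an element of $\langle c\rangle y\langle c\rangle$. Hence they generate $G$, and the preimages $Y_1,Y_2\subset\Omega(G)$ are connected.

Let $K$ be given by Proposition 3.2. Since $Y_1\cup Y_2$ contains $\Omega(\langle c\rangle)\setminus(W^+\cup W^-)$, each arc of $\Lambda(K)\setminus\partial A$ lies in one of the two strips. Both strips occur, because they contain the fixed points of $a_1$ and $b_1$ respectively.

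We now pass several times to a finite-index subgroup of $K$ containing $G$. This preserves $\Lambda(K)$ and every property already arranged.

(b) The elements $k\in K$ with $d(A,kA)\le R$ form finitely many double cosets of $\langle c\rangle$. By Lemma 2.1(b), only $\langle c\rangle$ itself meets $G$. Separability of $G$ lets us exclude the others.

By (T4), we may assume that there is a retraction $\pi:K\to G$. Up to conjugacy, there are finitely many nontrivial $x\in K$ with $\ell(x)\le L$. No such $x$ is conjugate to $\pi(x)$, since $\operatorname{sys}(G)>L$. By conjugacy separability, there is a fully invariant finite-index subgroup $N\le K$ modulo which no such $x$ is conjugate to $\pi(x)$. If $x$ were conjugate modulo $N$ to some $g\in G$, applying $\pi$ would show that $\pi(x)$ is too, a contradiction. So $\operatorname{sys}(GN)>L$, and we replace $K$ by $GN$.

(c) By (b), the stabilizer of $l$ is $\langle c\rangle$. By (a), (b) and (4.5), no translate of $l$ crosses $l$. So $c$ is simple. The retraction $\pi$ shows that $c$ is nonzero in $H_1(K)$, so it is nonseparating. Since $G$ is separable and has infinite index, we can make the genus as large as we like.

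(d) Let $y$ be one of the $a_i$ or $b_i$. Only finitely many translates $kl$ meet a given segment from $l$ to $yl$. By separability, we may therefore assume that any translate separating $l$ from $yl$ has the form $gl$ with $g\in G$.

For such a translate, neither $g^{-1}$ nor $g^{-1}y$ lies in $\langle c\rangle$. Their reduced words therefore agree up to and including the first letter other than $c^{\pm1}$. By Lemma 2.1(a), the lines $g^{-1}l$ and $g^{-1}yl$ lie in the same half-plane of $l$. This contradicts the assumption that $gl$ separates $l$ from $yl$.

So $l$ and $yl$ bound a common component $\Pi$ of $\mathbb H^2\setminus Kl$. If $y=a_i$, both $yl$ and $y^{-1}l$ lie in the positive half-plane. Hence $\Pi=\Pi^+$ and $y^{-1}\Pi=\Pi^+$. The case $y=b_i$ is the same. ∎

## 5. The epimorphisms

The image of $H_1(S\setminus c)$ in $H_1(S)$ is a direct summand of rank $2\mathfrak g-1>2d+1$. By Proposition 4.2(d), it contains the image of $G$. So there is a homomorphism $\varphi:K\to\mathbb Z$ that vanishes on $G$ and is surjective on $\pi_1(S\setminus c)$.

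For $m\ge1$, put $K_m=\varphi^{-1}(m\mathbb Z)$. The surface $S_m=\mathbb H^2/K_m$ has genus $\mathfrak g_m=m(\mathfrak g-1)+1$. The preimage of $c$ in $S_m$ consists of $m$ curves whose union has connected complement. Every sufficiently large $n$ can be written as
$$n=2\mathfrak g_m+j,\qquad 0\le j<2(\mathfrak g-1)\le m .$$
Fix such $n$, $m$ and $j$.

Choose $j+1$ of the $m$ curves and number them $0,\dots,j$, with curve $0$ the image of $l$. Let $P$ be $S_m$ cut along these curves. Let $\tilde P\subset\mathbb H^2$ be the lift of $P$ containing $\Pi^+$, and let $B\le K_m$ be its stabilizer. It is finitely generated, and hence convex cocompact.

Transport the labels "positive" and "negative" from $l$ to its $K$-translates. For $0\le i\le j$, choose $k_i^\pm\in K$ such that $k_i^\pm l$ is a boundary line of $\tilde P$ over curve $i$, with $\tilde P$ in its positive, respectively negative, half-plane. Take $k_0^+=1$. Then $k_0^-\in K_m$. The elements
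$$c_i^\pm=k_i^\pm\,c\,(k_i^\pm)^{-1}\in B$$
represent the $2j+2$ boundary curves of $P$.

Let $E_i=\langle s_i,s_i'\rangle$, for $1\le i\le j$, be free of rank two. Define
$$\hat B=\big\langle B,\ E_i,\ t_i\ \ (1\le i\le j)\ \big|\ c_i^+=[s_i,s_i']=t_ic_i^-t_i^{-1}\big\rangle,\qquad F=\hat B*\langle t\rangle .$$
Put
$$\hat Q=\langle c_0^+\rangle*\langle tc_0^-t^{-1}\rangle,\qquad \hat u=c_0^+\,t\,(c_0^-)^{-1}t^{-1}.$$
Topologically, we have inserted a pair of pants with group $\hat Q$ and free boundary $\hat u$ at curve $0$. We have also attached a one-holed torus along each of the other $j$ curves, in order to adjust the rank.

Define $\rho:F\to\Gamma$ to be the inclusion on $B$, and set
$$\rho(s_i)=k_i^+s(k_i^+)^{-1},\quad \rho(s_i')=k_i^+s'(k_i^+)^{-1},\quad \rho(t_i)=k_i^+(k_i^-)^{-1},\quad \rho(t)=h(k_0^-)^{-1}.$$
The relations are respected. We have $\rho(c_0^+)=c$ and $\rho(tc_0^-t^{-1})=c'$. So $\rho$ maps $\hat Q$ isomorphically onto $Q$, and $\rho(\hat u)=u$.

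**Lemma 5.1.** *The homomorphism $\rho$ is surjective.*

*Proof.* The elements $a_i,b_i$ lie in $K_m$. By Proposition 4.2(d), $a_i$ preserves $\tilde P$. Likewise $b_i$ preserves the lift of $P$ containing $\Pi^-$, which is $(k_0^-)^{-1}\tilde P$. So $a_i$ and $k_0^-b_i(k_0^-)^{-1}$ lie in $B$.

Conjugating the latter by $\rho(t)$ shows that $hb_ih^{-1}\in\rho(F)$. Since $q\in Q\le\rho(F)$, we get $fb_if^{-1}\in\rho(F)$. By (4.6), $\rho(F)$ contains every $\gamma_i$. ∎

**Lemma 5.2.** *The group $F$ is free of rank $n$, and $c_0^+$ is primitive. There is a basis $\mathcal X\cup\{t'\}$ of $F$, where $\mathcal X$ is a basis of $\hat B$ and $t'\in\hat Bt\hat B$, with the following property: $\hat u$ is conjugate to a cyclically reduced word $u_0$ whose Whitehead graph is connected and has no cut vertex.*

*Proof.* The subgroup $B_0=\langle B,t_1,\dots,t_j\rangle$ is the fundamental group of $S_m$ cut along curve $0$ only. This surface has genus $\mathfrak g_m-1$ and two boundary circles, and curves $1,\dots,j$ together do not separate it. So $B_0$ has a basis consisting of $z$ and of $x_i,y_i$ for $1\le i<\mathfrak g_m$, with conjugacies
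$$x_i\sim c_i^+\ \ (1\le i\le j),\qquad z\sim c_0^-,\qquad \Big(\prod_i[x_i,y_i]\Big)z\sim c_0^+ .$$

For this proof, conjugate each $E_i$ by an element of $B_0$ so that its relation reads $x_i=[s_i,s_i']$. Replacing $x_i$ by the two letters $s_i,s_i'$, for each $i\le j$, then gives a basis $\mathcal X$ of $\hat B$. So $F$ is free of rank $2\mathfrak g_m+j=n$, and $c_0^+$ is primitive.

For suitable $t'\in\hat Bt\hat B$, the element $\hat u$ is conjugate to
$$\Big(\prod_i[x_i,y_i]\Big)[z,t'].$$
In the letters $x_i,y_i,z,t'$ this is the standard surface word, whose Whitehead graph is a single cycle through all the vertices.

The substitution $x_i=s_is_i's_i^{-1}s_i'^{-1}$ causes no cancellation. It renames the vertices $x_i$ and $x_i^{-1}$ as $s_i'^{-1}$ and $s_i^{-1}$, and joins them by the new path $s_i'^{-1},s_i,s_i',s_i^{-1}$. Attaching a path between two distinct vertices preserves connectedness and the absence of cut vertices. ∎

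We identify $F$ with $F_n$ using this basis.

## 6. Proof of Theorem 1

The group $F$ is the fundamental group of a bipartite graph of groups with infinite cyclic edge groups. It has one *white* vertex, with group $B$. It has *black* vertices with groups $\hat Q,E_1,\dots,E_j$, each joined to the white vertex by two edges. Let $\mathcal T$ be the Bass–Serre tree, and $v$ the white vertex with stabilizer $B$.

The edges at $v$ correspond $B$-equivariantly to the boundary lines of $\tilde P$. Let $e_i^\pm$ be the edge corresponding to $k_i^\pm l$. The set of edges at the black endpoint of $e_0^+$ is $\hat Qe_0^+\cup\hat Qte_0^-$. For $i\ge1$, the set of edges at the black endpoint of $e_i^+$ is $E_ie_i^+\cup E_it_ie_i^-$.

To the edge $e=ye_i^\pm$, where $y\in F$, assign the side
$$(A_e,W_e)=\rho(y)\,k_i^\pm\,(A,W^\pm).$$
This assignment is well defined and equivariant. It has two properties.

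**(W)** If $e\ne e'$ share a white vertex, then $d(A_e,A_{e'})>R$ and $A_{e'}\subset Z_e$. This follows from Proposition 4.2(a) and (b).

**(B)** The edges at a black vertex correspond bijectively to the sides in a $\Gamma$-translate of $\mathcal Q$ or $\mathcal E$. This follows from the formulas for $\rho(t)$ and $\rho(t_i)$.

Call $w\in F$ *legal* if, at every black vertex of the geodesic $[v,wv]$, the two edges $e,e'$ of that geodesic satisfy $W_e\cap W_{e'}=\emptyset$.

**Lemma 6.1.** *Every subword of a cyclically reduced word lying in a proper free factor of $F$ is legal.*

*Proof.* Let $\mathcal S$ be the Bass–Serre tree of $F=\hat B*\langle t\rangle$, viewed as an HNN extension over the trivial group. Its edges are the elements $y\in F$, with $y$ joining $y\hat B$ to $yt\hat B$. The edges belonging to $\hat Q$ form a copy of $\mathcal S_Q$. The translates $y\mathcal S_Q$, for $y\in F/\hat Q$, have no edges in common.

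Send each white vertex $yv$ of $\mathcal T$ to the vertex $y\hat B$ of $\mathcal S$. All neighbours of a black vertex of type $E_i$ have the same image. The neighbours of a black vertex of type $\hat Q$ map bijectively to the vertices of the corresponding subtree $y\mathcal S_Q$.

Given $w\in F$, join the images of consecutive white vertices of $[v,wv]$ by geodesics. The nontrivial pieces lie in subtrees with no common edges. So their concatenation does not backtrack, and it is the geodesic $[\hat B,w\hat B]$.

Suppose that $w$ is not legal. By (4.3), this geodesic contains a translate of $[\langle c\rangle,q\langle c'\rangle]$. By (4.2), it contains two edges $\eta$ and $u_1^2\eta$ on the axis of a conjugate $u_1$ of $\hat u$.

The tree $\mathcal S$ is obtained from the Cayley tree of the basis $\mathcal X\cup\{t'\}$ by collapsing the $\mathcal X$-edges. In the Cayley tree, the two edges corresponding to $\eta$ and $u_1^2\eta$ therefore lie both on $[1,w]$ and on the axis of $u_1$. So $[1,w]$ follows this axis for length at least $2|u_0|$. Hence $w$ or $w^{-1}$ contains every cyclic subword of $u_0$ of length two.

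If $w$ is a subword of a cyclically reduced word $w_0$, the Whitehead graph of $w_0$ thus contains that of $u_0$, on the same vertex set. By Lemma 5.2 and (T5), $w_0$ lies in no proper free factor. ∎

**Lemma 6.2.** *There are $\varepsilon,\kappa>0$ such that, if $w$ is legal and $[v,wv]$ contains $r$ black vertices, then*
$$\|\rho(w)\|\ge \frac{rR}{\lambda}-\kappa\qquad\text{and}\qquad\|\rho(w)\|\ge\varepsilon|w|-\kappa .$$

*Proof.* If $r=0$ then $w\in B$, and the claim follows from convex cocompactness of $B$.

Otherwise, let $\eta_1,\eta_1',\dots,\eta_r,\eta_r'$ be the edges of $[v,wv]$ in order. Choose $\eta_0'\in\{e_0^+,e_0^-\}$ different from $\eta_1$, and $\eta_{r+1}\in\{we_0^+,we_0^-\}$ different from $\eta_r'$. For $0\le i\le r$, let $\sigma_i$ be the common perpendicular from $A_{\eta_i'}$ to $A_{\eta_{i+1}}$. By (W), it is longer than $R$.

Form a path as follows. Start at the point of $A_{\eta_0'}$ nearest to $o$, traverse $\sigma_0,\dots,\sigma_r$ in order, and end at the point of $A_{\eta_{r+1}}$ nearest to $\rho(w)o$. Fill the gaps by geodesic segments. Let $\mathcal L\ge(r+1)R$ be the total length. The endpoints are within a fixed distance of $o$ and $\rho(w)o$.

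The first and last corners are right angles. By (W), (B) and legality, Lemma 4.1 applies to $\sigma_{i-1}$, $\sigma_i$ and the segment between them. So (H3) gives
$$\|\rho(w)\|\ge \mathcal L/\lambda-\kappa$$
for a constant $\kappa$. This proves the first inequality.

For the second, it suffices to bound $|w|$ by a constant multiple of $\mathcal L$. Each vertex of the path lies on a line $A_\eta$ with $\eta=ye_i^\pm$. The stabilizer of $\eta$ acts cocompactly on $A_\eta$, so we can choose $y$ with $\rho(y)o$ within a fixed distance of that vertex. At the two ends we take $y=1$ and $y=w$.

Consecutive vertices of the path belong to edges of $\mathcal T$ that are equal or adjacent. So for the corresponding elements $y,y'$, the product $y^{-1}y'$ lies in one of finitely many sets $y_1Jy_2$, where $J$ is $B$, $\hat Q$ or some $E_i$. Now $\rho$ maps each such $J$ isomorphically onto a convex cocompact group. Hence, if the segment between the two vertices has length $s$, then $|y^{-1}y'|\le\kappa'(s+1)$ for a constant $\kappa'$. Summing over the $2r+3$ segments gives
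$$|w|\le\kappa'(\mathcal L+2r+3)\le\kappa'(1+3/R)\,\mathcal L .\qquad ∎$$

*Proof of Theorem 1.* By Lemmas 5.1 and 5.2, $\rho:F_n\to\Gamma$ is an epimorphism that sends the primitive element $c_0^+$ to $c$. The element $c$ was chosen independently of $n$. This proves (2). Lemmas 6.1 and 6.2 give (3), after decreasing $\varepsilon$ if necessary.

For (1), let $w\ne1$ lie in a proper free factor. We may assume that $w$ is cyclically reduced. If $w$ fixes a vertex of $\mathcal T$, then $\rho(w)$ is conjugate to a nontrivial element of $K$, $Q$ or $E$. Each of these groups has systole greater than $L$.

Otherwise $[v,w^kv]$ contains at least $k$ black vertices, for every $k\ge1$. Each $w^k$ is legal by Lemma 6.1. So Lemma 6.2 gives
$$\ell(\rho(w))=\lim_{k\to\infty}\frac{\|\rho(w)^k\|}{k}\ \ge\ \frac R\lambda\ >\ L .\qquad ∎$$

## References

- [Ag] I. Agol, *The virtual Haken conjecture*, Doc. Math. 18 (2013).
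- [Ah] L. Ahlfors, *The structure of a finitely generated Kleinian group*, Acta Math. 122 (1969).
- [BC] M. Baker, D. Cooper, *A combination theorem for convex hyperbolic manifolds, with applications to surfaces in 3-manifolds*, J. Topol. 1 (2008).
- [CDP] M. Coornaert, T. Delzant, A. Papadopoulos, *Géométrie et théorie des groupes*, Lecture Notes in Math. 1441, Springer, 1990.
- [CF] D. Cooper, D. Futer, *Ubiquitous quasi-Fuchsian surfaces in cusped hyperbolic 3-manifolds*, Geom. Topol. 23 (2019).
- [Du] E. Dutra, *Nielsen equivalence in closed 2-orbifold groups*, arXiv:2004.09326.
- [DW] E. Dutra, R. Weidmann, *Irreducible generating tuples of Fuchsian groups*, arXiv:2210.03611.
- [Gi] R. Gitik, *Ping-pong on negatively curved groups*, J. Algebra 217 (1999).
- [Go] C. Gordon (ed.), *Heegaard splittings of 3-manifolds (Haifa 2005): Problems*, Geom. Topol. Monogr. 12 (2007), 401–411; arXiv:0904.0242.
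- [HW] M. Heusener, R. Weidmann, *Generating pairs of 2-bridge knot groups*, arXiv:0902.0799.
- [KaW] J. Kahn, A. Wright, *Nearly Fuchsian surface subgroups of finite covolume Kleinian groups*, Duke Math. J. 170 (2021).
- [KM] J. Kahn, V. Marković, *Immersing almost geodesic surfaces in a closed hyperbolic three manifold*, Ann. of Math. 175 (2012).
- [KW] I. Kapovich, R. Weidmann, *Kleinian groups and the rank problem*, Geom. Topol. 9 (2005).
- [Li] T. Li, *Heegaard surfaces and measured laminations, II: non-Haken 3-manifolds*, J. Amer. Math. Soc. 19 (2006).
- [Lo] L. Louder, *Nielsen equivalence in surface groups*, arXiv preprint, 2010.
- [Ma1] B. Maskit, *On boundaries of Teichmüller spaces and on Kleinian groups: II*, Ann. of Math. 91 (1970).
- [Ma2] B. Maskit, *Kleinian Groups*, Springer, 1988.
- [Mi] Y. Minsky, *On dynamics of $Out(F_n)$ on $PSL_2(\mathbb C)$ characters*, Israel J. Math. 193 (2013).
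- [MiM] A. Minasyan, L. Mineh, *Quasiconvexity of virtual joins and separability of products in relatively hyperbolic groups*, Algebr. Geom. Topol. 25 (2025); arXiv:2207.03362.
- [MM] Y. Minsky, Y. Moriah, *Discrete primitive-stable representations with large rank surplus*, Geom. Topol. 17 (2013); arXiv:1009.6212.
- [MZ] J. Masters, X. Zhang, *Closed quasi-Fuchsian surfaces in hyperbolic knot complements*, Geom. Topol. 12 (2008).
- [Sc] P. Scott, *Subgroups of surface groups are almost geometric*, J. London Math. Soc. 17 (1978); correction, 32 (1985).
- [Sta] J. Stallings, *Whitehead graphs on handlebodies*, in Geometric Group Theory Down Under, de Gruyter, 1999.
- [Ste] P. Stebe, *Conjugacy separability of certain Fuchsian groups*, Trans. Amer. Math. Soc. 163 (1972).
- [Wi] H. Wilton, *Hall's theorem for limit groups*, Geom. Funct. Anal. 18 (2008).
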